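\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ri{{\rm i}}
\def\<{\langle}
\def\>{\rangle}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\G{{\mathcal G}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Approximation via unweighted eigenfunction sums]{Approximation in Lebesgue and Sobolev norms via unweighted eigenfunction sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fefferman, Hajduk, and Robinson approximated functions on smooth bounded domains in $L^p$ by weighted finite eigenfunction sums, and asked whether a good selection of eigenfunctions makes the weights unnecessary. We show that for the Dirichlet Laplacian on the ball in $\R^d$ it does so exactly when $2d/(d+1)<p<2d/(d-1)$; in this range suitably ordered eigenfunctions form a Schauder basis. On a planar annulus it does so for all $1<p<\infty$. In general, however, the answer is no: in every dimension $d\ge2$ there are ellipsoids on which no selection works for any $p\ne2$.
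\end{abstract}

\maketitle

\section{Introduction}

This paper asks when a function on a smooth bounded domain can be approximated, in Lebesgue and Sobolev norms at once, just by discarding all but finitely many terms of its eigenfunction expansion.

Let $A$ be the Dirichlet Laplacian or the Stokes operator on $\Omega\subset\R^d$, $d\ge2$, with orthonormal eigenfunctions $w_n$ and eigenvalues $\lambda_n>0$. Fefferman, Hajduk, \& Robinson \cite{FHR} proved that the sums
$$
\Pi_\theta u=\sum_{\lambda_n<\theta^{-2}}\e^{-\theta\lambda_n}\<u,w_n\>w_n
$$
are uniformly bounded and converge to $u$ as $\theta\to0^+$, both in the spaces $D(A^\alpha)$ and in $L^p$. The weights prevent $\Pi_\theta$ from being a projection, and their paper ends by asking whether one can use instead
\begin{equation}\label{trunc}
P_nu=\sum_{w\in E_n}\<u,w\>w
\end{equation}
for well-chosen finite orthonormal sets $E_n$ of eigenfunctions.

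We call any operator of the form \eqref{trunc} a \emph{truncation}. A sequence of truncations is \emph{$p$-convergent} if $\|P_nu-u\|_{L^p}\to0$ for every $u\in L^p(\Omega)$ [every $u$ in the divergence-free space $L^p_\sigma(\Omega)$ in the Stokes case]. The sets $E_n$ need not be nested, and they may split eigenspaces in any way.

On the torus, summation over cubes is $p$-convergent for $1<p<\infty$, while summation over balls fails for all $p\ne2$ by the theorem of Fefferman \cite{CLF}. Acosta Babb \cite{AB-tri} transferred the positive result to three special triangles. For the ball, Balodis \& C\'ordoba \cite{BC} proved convergence in the mixed-norm space $L^p_{\rm rad}(L^2_{\rm ang})$ when
\begin{equation}\label{range}
\frac{2d}{d+1}<p<\frac{2d}{d-1}.
\end{equation}
For $L^p$ itself, Acosta Babb \cite{AB-disc} observed that radial functions obstruct convergence on the disc when $p<4/3$ or $p>4$, and obtained convergence on a proper subspace of $L^p$ when $2<p<4$. Every $p\neq2$ in $[4/3,4]$ was left undecided; see also Acosta Babb \& Robinson \cite{ABR}. We know of no smooth domain on which a $p$-convergent sequence had been found for some $p\ne2$, and of none on which such sequences had been excluded for $p$ close to $2$.

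We show that both situations occur for the Dirichlet Laplacian.
\begin{itemize}
\item On the ball in $\R^d$ a $p$-convergent sequence exists if and only if \eqref{range} holds. In fact one ordered system of eigenfunctions is a Schauder basis of $L^p$ for all such $p$ (Theorems \ref{ball} and \ref{sharp}).
\item On a planar annulus one sequence is $p$-convergent for every $1<p<\infty$ (Theorem \ref{annulus}).
\item On ellipses, and on prolate spheroids in every dimension, there is no $p$-convergent sequence \textit{for any $p\ne2$}, provided that the eccentricity avoids a countable set (Theorem \ref{spheroid}).
\end{itemize}
The last result answers the question of \cite{FHR} in the negative for every $d\ge2$ and $p\ne2$.

The positive results come from cutting off different angular modes at geometrically separated energies. Section \ref{sec-abstract} treats this construction abstractly, and Section \ref{sec-1D} supplies the one-dimensional estimates that it needs. These are put together in Section \ref{sec-approx}. Section \ref{sec-spheroid} deals with spheroids, by magnifying the domain about a focus.

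We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ when $X\lesssim Y\lesssim X$. The exponent conjugate to $p$ is $p'$.

\section{Lacunary truncations on product spaces}\label{sec-abstract}

\subsection{Setting}

Let $1<p<\infty$. A family of operators on $L^p$ is \emph{$\ell^2$-bounded} if
$$
\Big\|\Big(\sum_i|T_if_i|^2\Big)^{1/2}\Big\|_{L^p}\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_{L^p}
$$
for all finite sequences $(T_i)$ in the family. By the Marcinkiewicz--Zygmund theorem a single bounded operator has this property. The property passes to sums, products and (in $L^{p'}$) adjoints. By Fubini's theorem it persists when the operators act in one variable of a product space.

Suppose that $I$ and $\Sigma$ are finite measure spaces, that $(Y_j)_{j\ge1}$ is an orthonormal basis of $L^2(\Sigma)$, and that for each $j$ we have an orthonormal basis $(\phi_{j,n})_{n\ge1}$ of $L^2(I)$, all these functions being bounded. Let $A$ be a positive self-adjoint operator on $L^2(I\times\Sigma)$ with compact inverse, such that
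$$
A(\phi_{j,n}Y_j)=\lambda_{j,n}\phi_{j,n}Y_j,\qquad\lambda_{j,1}<\lambda_{j,2}<\cdots.
$$
Denote by $Q_j$ the orthogonal projection onto the span of $Y_1,\dots,Y_j$, and by $S_{j,n}$ that onto the span of $\phi_{j,1},\dots,\phi_{j,n}$, with $Q_0=0$ and $S_{j,0}=0$. We assume that
\begin{itemize}
\item[(H-i)] the family $\{Q_j\}$ is $\ell^2$-bounded on $L^p(\Sigma)$, and
\item[(H-ii)] for every $\chi\in C_c^\infty(0,\infty)$ and $r\in\{p,p'\}$,
$$
\Big\|\Big(\sum_{l\in\Z}|\chi(2^lA)f|^2\Big)^{1/2}\Big\|_{L^r}\le C_\chi\|f\|_{L^r}.
$$
\end{itemize}

Property (H-ii) holds for all $1<p<\infty$ when $A$ is the Dirichlet Laplacian on a bounded domain, or $-\Delta+c$ on a sphere with $c>0$. Indeed, the heat kernels satisfy Gaussian upper bounds, so $\|F(A)\|_{L^r\to L^r}$ is controlled by finitely many of the quantities $\sup_{t>0}|t^kF^{(k)}(t)|$ (Duong, Ouhabaz, \& Sikora \cite{DOS}). One applies this to $F=\sum_l\pm\chi(2^l\cdot)$ and uses Khintchine's inequality.

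\subsection{Uniform bounds}

Put $D_j=Q_j-Q_{j-1}$. We say that the truncation
$$
P=\sum_{j=1}^mS_{j,n_j}D_j
$$
is \emph{lacunary} if there is an $R>0$ such that, for $1\le j\le m$, we have $2^j\lambda_{j,n}\le R$ when $n\le n_j$ and $2^j\lambda_{j,n}\ge R$ when $n>n_j$. Only a bounded number of angular modes are then cut off within each dyadic range of energies, which allows an argument like that for the Marcinkiewicz multiplier theorem.

\begin{proposition}\label{glue}
Assume {\rm(H-i)} and {\rm(H-ii)}, and let $\mathcal S$ be $\ell^2$-bounded on $L^p(I)$. Then the lacunary truncations for which every $S_{j,n_j}$ lies in $\mathcal S$ are $\ell^2$-bounded on $L^p(I\times\Sigma)$. The bound depends on $\mathcal S$ only through its $\ell^2$-bound.
\end{proposition}

\begin{proof}
Take a smooth $\varphi$ with $\varphi=1$ on $[0,1/2]$ and $\varphi=0$ on $[1,\infty)$, and set
$$
\chi_1(t)=\varphi(t)-\varphi(2t),\qquad\chi_2(t)=(1-\varphi(t))\varphi(t/4).
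$$
Let $2^L\le R<2^{L+1}$ with $L\in\Z$. Since $2^{j-L}\lambda_{j,n}<2$ for $n\le n_j$ and $2^{j-L}\lambda_{j,n}\ge1$ for $n>n_j$, we have
$$
S_{j,n_j}D_j=D_j\varphi(2^{j-L}A)+S_{j,n_j}D_j\chi_2(2^{j-L}A).
$$
Summation by parts now gives
$$
P=\sum_{j\ge1}Q_{\min(j,m)}\chi_1(2^{j-L}A)+\sum_{j=1}^mS_{j,n_j}D_j\chi_2(2^{j-L}A).
$$
Each of these is a finite sum $\sum_lB_l\chi(2^lA)$, in which $\chi\in C_c^\infty(0,\infty)$ is fixed and the $B_l$ commute with $A$ and belong to a fixed $\ell^2$-bounded family.

Choose a real $\tilde\chi\in C_c^\infty(0,\infty)$ equal to $1$ on the support of $\chi$. For operators $T_i=\sum_lB_{i,l}\chi(2^lA)$ of this form,
\begin{align*}
\Big|\sum_i\<T_if_i,g_i\>\Big|&=\Big|\sum_{i,l}\<B_{i,l}\chi(2^lA)f_i,\tilde\chi(2^lA)g_i\>\Big|\\
&\lesssim\Big\|\Big(\sum_{i,l}|\chi(2^lA)f_i|^2\Big)^{1/2}\Big\|_{L^p}\Big\|\Big(\sum_{i,l}|\tilde\chi(2^lA)g_i|^2\Big)^{1/2}\Big\|_{L^{p'}}.
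\end{align*}
Applying (H-ii) to $\sum_i\pm f_i$ and to $\sum_i\pm g_i$ and averaging over the signs, we bound this by $C\|(f_i)\|_{L^p(\ell^2)}\|(g_i)\|_{L^{p'}(\ell^2)}$.
\end{proof}

\begin{corollary}\label{order}
Assume {\rm(H-i)} and {\rm(H-ii)}, and that $\{S_{j,n}\}$ is $\ell^2$-bounded on $L^p(I)$. If the functions $\phi_{j,n}Y_j$ are listed so that $2^j\lambda_{j,n}$ is non-decreasing, then the corresponding partial sum operators are $\ell^2$-bounded on $L^p(I\times\Sigma)$.
\end{corollary}

\begin{proof}
Every partial sum is lacunary, with $R$ the last value of $2^j\lambda_{j,n}$ that it includes.
\end{proof}

\section{Partial sums of ultraspherical and Bessel expansions}\label{sec-1D}

Here we check the hypothesis on $\{S_{j,n}\}$ for spheres and balls. The reduction of such partial sums to weighted Hilbert transforms goes back to Pollard \cite{Pollard}, and our treatment of turning points is modelled on the work of C\'ordoba \cite{Cordoba} and Mockenhaupt \cite{Mock} on the disc multiplier. The Bessel estimate is due to Balodis \& C\'ordoba \cite{BC} in the case of a common number of terms exceeding a fixed multiple of the orders; we need it without restriction.

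\subsection{A class of kernels}

Fix $I=(0,b)$, and write $\<f\>_J$ for the Lebesgue average of $f$ over an interval $J\subset I$. We consider weights
\begin{equation}\label{W}
W(r)=\Big(1+\frac{\ell}{|r-a|+\eps}\Big)^{1/4},\qquad \eps>0,\quad0\le\ell\le\min(a,b-a).
\end{equation}
Uniformly in the parameters, they satisfy
\begin{gather}
\<W^t\>_J\le C_t\inf_JW^t\quad\mbox{for all $J$ and }0\le t<4,\label{W1}\\
\inf_JW\le2\quad\mbox{if $J=(x/2,x)$ or $J=(b-x,b-x/2)$}.\label{W2}
\end{gather}
The first holds because $t/4<1$. The second holds because one endpoint of $J$ is at distance at least $\ell/3$ from $a$.

A kernel $K$ on $I\times I$ is \emph{admissible} if, for some such $W$, either
\begin{itemize}
\item[(K-i)] $K(r,s)={\rm p.v.}\,\dfrac{k_1(r)k_2(s)}{r-s}$ with $|k_1|\le W^{\pm1}$ and $|k_2|\le W^{\mp1}$, or
\item[(K-ii)] $|K(r,s)|\le W(r)W(s)\Big(\dfrac1{r+s}+\dfrac1{2b-r-s}\Big)$.
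\end{itemize}

\begin{lemma}\label{kernels}
Let $k\ge2$, $2k/(k+1)<p<2k/(k-1)$, and $\d\mu=r^{k-1}\d r$. The operators $r^{-(k-1)/2}Kr^{(k-1)/2}$, with $K$ admissible, are $\ell^2$-bounded on $L^p(\mu)$.
\end{lemma}

\begin{proof}
By duality and interpolation we may take $p>2$. Then $\tau=(p/2)'>k$, and we fix $\sigma\in(k,\tau)$. Let $\mathcal M$ be the uncentred maximal operator for $\mu$, and $\|\mathcal M\|$ its norm on $L^{\tau/\sigma}(\mu)$. Given a non-zero $h\ge0$ in $L^\tau(\mu)$, define $H$ by Rubio de Francia's series $H^\sigma=\sum_{m\ge0}(2\|\mathcal M\|)^{-m}\mathcal M^m(h^\sigma)$. Then
$$
H\ge h,\qquad\|H\|_{L^\tau(\mu)}\le2\|h\|_{L^\tau(\mu)},\qquad\mathcal M(H^\sigma)\lesssim H^\sigma.
$$
It is enough to bound the admissible kernels uniformly on $L^2(H\,\d r)$. For then the operators $T_i$ in the statement satisfy $\int\sum|T_if_i|^2h\,\d\mu\lesssim\int\sum|f_i|^2H\,\d\mu$, and we can apply H\"older's inequality and take the supremum over $h$.

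For $J\subset I$ with right endpoint $t$, and $\theta=(k-1)/(\sigma-1)<1$, we have
$$
\<W^2H\>_J\le\big\<H^\sigma(r/t)^{k-1}\big\>_J^{1/\sigma}\,\big\<W^{2\sigma'}(t/r)^\theta\big\>_J^{1/\sigma'}.
$$
The first factor is at most $C\inf_JH$, since $\mu(J)\le t^{k-1}|J|$. Note that $2\sigma'<4$. If $J\subset[t/2,t]$ then the second factor is at most $C\inf_JW^2$ by \eqref{W1}. Otherwise $|J|\ge t/2$, and on splitting $(0,t)$ dyadically \eqref{W1} and \eqref{W2} bound the second average by $C\sum_m2^{-m(1-\theta)}$. In both cases
\begin{equation}\label{A1}
\<W^2H\>_J\lesssim\inf_JW^2\,\inf_JH.
\end{equation}
This includes the case $W=1$. So $H$ and $W^2H$ are uniformly in the Muckenhoupt class $A_1$, and $W^{-2}H$ is uniformly in $A_2$, being a quotient of $A_1$ weights. These properties survive extension to $\R$ by repeated reflection. The Hilbert transform is bounded on $L^2(w)$ with norm controlled by the $A_2$ constant of $w$ \cite[Chapter V]{Stein}, and taking $w=W^{\pm2}H$ deals with (K-i).

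For (K-ii), given $g\ge0$ let $\bar g$ be equal to $\<Wg\>_J$ on each $J=(2^{-m-1}b,2^{-m}b)$. For these intervals \eqref{W1}, \eqref{W2} and \eqref{A1} give $\<W^2H^{\mp1}\>_J\<H^{\pm1}\>_J\lesssim1$. By the Cauchy--Schwarz inequality, $g\mapsto\bar g$ is therefore bounded on $L^2(H^{\pm1})$. For $f,g\ge0$ we obtain
$$
\iint\frac{Wf(r)\,Wg(s)}{r+s}\,\d r\,\d s\approx\iint\frac{\bar f(r)\bar g(s)}{r+s}\,\d r\,\d s\lesssim\|f\|_{L^2(H^{-1})}\|g\|_{L^2(H)},
$$
since the kernel $1/(r+s)$ gives the Hilbert transform of the reflected function. The term $1/(2b-r-s)$ is treated in the same way at the endpoint $b$.
\end{proof}

\subsection{Ultraspherical expansions}\label{sec-ultra}

For $\alpha\in\frac12\N_0$ let $p_n$ be the orthonormal polynomials for $(1-x^2)^\alpha\d x$ on $(-1,1)$. The functions $u_n(r)=(\sin r)^{\alpha+1/2}p_n(\cos r)$ form an orthonormal basis of $L^2(0,\pi)$. With $N=n+\alpha+\frac12$, they satisfy (Szeg\H o \cite[\S4.7]{Szego})
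\begin{gather}
u_n''+qu_n=0,\qquad q(r)=N^2-\frac{\alpha^2-1/4}{\sin^2r},\nonumber\\
\cos r\,u_n=c_{n+1}u_{n+1}+c_nu_{n-1},\qquad c_0=0,\quad c_{n+1}^2=\frac{(N+1/2)^2-\alpha^2}{4N(N+1)},\label{rec}\\
2c_{n+1}u_{n+1}=\cos r\,u_n+N^{-1}\sin r\,u_n'.\nonumber
\end{gather}
Let $U_n^\alpha$ be the orthogonal projection onto the span of $u_0,\dots,u_n$.

\begin{lemma}\label{ultra}
For $k$ and $p$ as in Lemma \ref{kernels}, the operators
$$
(\sin r)^{-(k-1)/2}\,U_n^\alpha\,(\sin r)^{(k-1)/2},\qquad\alpha\in\tfrac12\N_0,\ n\ge0,
$$
are $\ell^2$-bounded on $L^p((0,\pi),\sin^{k-1}r\,\d r)$.
\end{lemma}

\begin{proof}
Write $u=u_n$, $v=u'/N$ and $b=\pi/2$. By the Christoffel--Darboux formula, $B=U_n^\alpha-\frac12u\otimes u$ has kernel
\begin{equation}\label{CD}
\frac{\sin r\,v(r)u(s)-u(r)\sin s\,v(s)}{2(\cos r-\cos s)}.
\end{equation}
Since $U_n^\alpha=3B-2B^2$, it suffices to treat $B$. Both $|u|$ and $|v|$ are symmetric about $b$, and we fold $(0,\pi)$ at that point. On $(0,b)^2$,
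$$
\frac{\sin r}{\cos r-\cos s}=-\frac1{r-s}+O\Big(\frac1{r+s}\Big),\qquad\cos r+\cos s\approx2b-r-s.
$$
So each of the four blocks of $B$ is a bounded combination of admissible kernels, and Lemma \ref{kernels} applies, once we find $\gamma>0$ and $W$ with
\begin{equation}\label{uv}
|u|\lesssim\gamma^{-1}W,\qquad|v|\lesssim\gamma W^{-1}\qquad\mbox{on }(0,b).
\end{equation}

If $\alpha\in\{0,\frac12\}$ we first replace $v$ by $-N^{-1}(\sin r)^{\alpha+3/2}p_n'(\cos r)$, which changes \eqref{CD} by a bounded multiple of $u(r)u(s)$. Then $u$ and $v$ are uniformly bounded \cite[Theorem 7.32.2]{Szego}, and $W=1$ will do.

Now let $\alpha\ge1$. Define $a\in(0,b)$ by $q(a)=0$, and put
$$
\kappa=q(b)^{1/2}=N\cos a,\qquad\ell=\sin a\cos a,\qquad\eps=\tfrac14(\ell/\kappa^2)^{1/3}.
$$
From $N\ge\alpha+\frac12$ we get $\kappa^2\ge N$ and $(\kappa\ell)^2\ge(\alpha-\frac12)/(\alpha+\frac12)\ge\frac13$, so $\eps<\ell/2$. The function $q$ is increasing and concave on $(0,b]$, and $q'\approx\kappa^2/\ell\approx\eps^{-3}$ for $|r-a|\le\ell/2$. With $W$ as in \eqref{W}, it follows that
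$$
\tilde q:=|q|+\eps^{-2}\approx\kappa^2W^{-4}\qquad\mbox{on }[a-\eps,b].
$$

We claim that $E=\tilde q^{1/2}u^2+\tilde q^{-1/2}u'^2$ satisfies $E\approx E(b)$ on this interval. For $r>a$ set
$$
\beta=\frac{q'}{2q^{3/2}},\qquad G=q^{1/2}u^2+q^{-1/2}u'^2+\beta uu',\qquad\mbox{so that}\quad G'=\beta'uu'.
$$
By concavity $\beta$ is decreasing, and $\beta\le(r-a)^{-1}q^{-1/2}\lesssim\eps/(r-a)$ for $r\ge a+\eps$. Hence $0\le\beta\le1$ for $r\ge a+M\eps$, with $M\ge1$ absolute. In that range $G\approx E$ and $|(\log G)'|\le|\beta'|$, whose integral is at most $1$. The rest of $[a-\eps,b]$ has length $O(\eps)$, and $\tilde q\approx\eps^{-2}$ there. Gronwall's inequality for $\eps^{-2}u^2+u'^2$ therefore completes the proof of the claim.

The interval $J=[(a+b)/2,b]$ has length at least $\kappa/2N\ge1/2\kappa$. On it $\tilde q\approx\kappa^2$ and $|u''|\le\kappa^2|u|$, so
$$
\int_Ju'^2\lesssim\kappa^2\int_Ju^2+\kappa^{-2}\int_Ju''^2\lesssim\kappa^2.
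$$
Thus $|J|E(b)\lesssim\kappa$, so $E(b)\lesssim N$. This gives \eqref{uv} on $[a-\eps,b]$, with $\gamma^2=\kappa/N$.

On $(0,a-\eps]$ we have $-q\gtrsim\eps^{-2}$. Since $u(0)=0$ and $u>0$ near $0$, the function $u$ is positive, increasing and convex there. Using also the maximum principle,
$$
0\le v(r)\le v(a-\eps),\qquad0\le u(r)\le u(a-\eps)\,\e^{-c(a-\eps-r)/\eps}.
$$
Since $1\le W(a-\eps)/W(r)\le((a-r)/\eps)^{1/4}$, \eqref{uv} holds on this interval too.
\end{proof}

\subsection{Bessel expansions}

For $\nu\in\frac12\N_0$ let $\zeta_1<\zeta_2<\cdots$ be the positive zeros of $J_\nu$. Let $V_n^\nu$ be the orthogonal projection in $L^2(0,1)$ onto the span of the orthonormal functions $\sqrt{2r}J_\nu(\zeta_ir)/J_\nu'(\zeta_i)$, $1\le i\le n$.

For $0\le\arg z\le\pi/2$ put
$$
\Lambda(z)=(|z^2-\nu^2|+\nu^{4/3})^{1/4},\qquad\eta(z)=\Re\int_\nu^z\sqrt{\nu^2-t^2}\,\frac{\d t}t,
$$
where the root has positive real part inside the quadrant. We use Olver's uniform Airy-type expansions (\cite[Chapter 11]{Olver}, \cite[\S10.20]{DLMF}). On inserting the asymptotics of the Airy function, they give absolute constants $\nu_0$ and $M$ such that, for $\nu\ge\nu_0$ and $z\neq0$ in this quadrant,
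\begin{equation}\label{olver}
\begin{gathered}
|J_\nu|\lesssim\Lambda^{-1}\e^\eta,\qquad|zJ_\nu'|\lesssim\Lambda\e^\eta,\\
|H_\nu^{(1)}|\approx\Lambda^{-1}\e^{-\eta},\qquad|J_\nu|\approx\Lambda^{-1}\e^\eta\ \mbox{ where }\eta\ge M.
\end{gathered}
\end{equation}
For the finitely many $\nu<\nu_0$, the classical fixed-order asymptotics give \eqref{olver} with $\Lambda=|z|^{1/2}$ and $\eta=\Im z$, the second line being restricted to $|z|\ge1$.

\begin{lemma}\label{bessel}
For $k$ and $p$ as in Lemma \ref{kernels}, the operators $r^{-(k-1)/2}V_n^\nu r^{(k-1)/2}$, $\nu\in\frac12\N_0$, $n\ge1$, are $\ell^2$-bounded on $L^p((0,1),r^{k-1}\d r)$.
\end{lemma}

\begin{proof}
By Sturm's separation theorem, $\Im H_\nu^{(1)}$ has a zero $\tau\in(\zeta_n,\zeta_{n+1})$. Let $\Gamma$ be the curve $z=(\tau^2+\ri y)^{1/2}$, $y\ge0$, and for $r,s\in(0,1)$ set
$$
F(z)=\sqrt{rs}\,J_\nu(zr)J_\nu(zs)\frac{zH_\nu^{(1)}(z)}{J_\nu(z)}.
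$$
By the Wronskian relation, the residue of $F$ at $\zeta_i$ is $-\ri/\pi$ times the $i$th term in the kernel of $V_n^\nu$. Integrate $F$ along $[0,\tau]$, passing above the poles, then out along $\Gamma$ and back along the imaginary axis, where $F\,\d z$ is purely imaginary. The arc at infinity contributes nothing because $r+s<2$. Taking real parts and using Lommel's integral for $\int_0^\tau J_\nu(zr)J_\nu(zs)z\,\d z$, we find
\begin{equation}\label{V}
V_n^\nu(r,s)=\frac{s\,u(r)v(s)-r\,v(r)u(s)}{r^2-s^2}+\Re\int_\Gamma F\,\d z,
\end{equation}
where $u(r)=\sqrt{\tau r}J_\nu(\tau r)$ and $v(r)=\sqrt{\tau r}J_\nu'(\tau r)$ (cf.\ Watson \cite[Chapter XVIII]{Watson}).

We show that both terms are bounded combinations of admissible kernels. We take $\nu\ge\nu_0$; for smaller $\nu$ the same steps apply with $W=1$, and with $\nu$ and $a$ replaced by $0$ in the majorants. Let
$$
a=\nu/\tau,\qquad\ell=a(1-a),\qquad\eps=\nu^{1/3}/\tau.
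$$
Since $\tau>\zeta_1\ge\nu+\nu^{1/3}$, we have $\eps\le\min(a,1-a)\le2\ell$. Considering $r\le2a$ and $r>2a$ separately gives
\begin{equation}\label{Lam}
\frac{\Lambda(\tau r)^4}{(\tau r)^2}=\frac{|r^2-a^2|+a\eps}{r^2}\gtrsim(1-a)W(r)^{-4},\qquad0<r<1,
\end{equation}
and the two sides are comparable when $r\ge a$.

On the positive axis $\eta\le0$. Logarithmic differentiation shows that $x^{-1/2}\Lambda(x)\e^{\eta(x)}$ increases on $(0,\nu-\nu^{1/3}]$, so on $(0,\nu]$ it is bounded by a multiple of its value at $\nu$. Now \eqref{olver} and \eqref{Lam} give \eqref{uv} with $b=1$ and $\gamma=(1-a)^{1/4}$. By partial fractions, this deals with the first term of \eqref{V}.

Along $\Gamma$ the quantity $|J_\nu(z)|=c_\nu|z|^\nu\prod_i|1-z^2/\zeta_i^2|$ increases, so
$$
|J_\nu(z)|\ge|J_\nu(\tau)|=|H_\nu^{(1)}(\tau)|\gtrsim\Lambda(\tau)^{-1}\ge\Lambda(z)^{-1}.
$$
Using this where $\eta<M$ and \eqref{olver} elsewhere, we get $|H_\nu^{(1)}/J_\nu|\lesssim\e^{-2\eta}$ on all of $\Gamma$. Next, with $\kappa(y)=\Re\sqrt{\nu^2-z^2}=\Im\sqrt{\tau^2-\nu^2+\ri y}$,
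$$
\eta(z)-\eta(zr)=\int_r^1\Re\sqrt{\nu^2/t^2-z^2}\,\d t\ge(1-r)\kappa(y).
$$
Finally, \eqref{Lam} gives
$$
r^{-2}\Lambda(zr)^4\gtrsim r^{-2}\Lambda(\tau r)^4+y\gtrsim(\tau^2-\nu^2+y)W(r)^{-4}.
$$
Since $|z\,\d z|=\d y/2$ and $(\tau^2-\nu^2+y)^{-1/2}\approx\kappa'(y)$, we conclude that
$$
\int_\Gamma|F|\,|\d z|\lesssim W(r)W(s)\int_0^\infty\e^{-(2-r-s)\kappa(y)}\kappa'(y)\,\d y=\frac{W(r)W(s)}{2-r-s}.\qedhere
$$
\end{proof}

\section{Simultaneous approximation on balls and annuli}\label{sec-approx}

\subsection{A basis of eigenfunctions on the ball}

Let $B$ be the unit ball in $\R^d$, $d\ge2$.

\begin{theorem}\label{ball}
There is an orthonormal basis $(w_n)$ of $L^2(B)$, made up of eigenfunctions of the Dirichlet Laplacian $A$, such that $P_nu=\sum_{i\le n}\<u,w_i\>w_i$ satisfies
\begin{equation}\label{conv}
\|P_nu\|_X\le C_X\|u\|_X\qquad\mbox{and}\qquad\|P_nu-u\|_X\to0
\end{equation}
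for all $u\in X$. Here $X$ may be $D(A^\alpha)$ for any $\alpha\in\R$, or $L^p(B)$ or $W^{2,p}(B)\cap W^{1,p}_0(B)$ for any $p$ satisfying \eqref{range}.
\end{theorem}

\begin{proof}
We first show, by induction on $k=1,\dots,d-1$, that $L^2(S^k)$ has an ordered orthonormal basis of spherical harmonics whose partial sums are $\ell^2$-bounded on $L^p(S^k)$ whenever \eqref{range} holds. For $k=1$ take the trigonometric system in its usual order. Its partial sums are bounded combinations of modulated Riesz projections and of operators with uniformly bounded kernels, so they are $\ell^2$-bounded for all $1<p<\infty$.

Given such a basis $(Y_j)$ on $S^{k-1}$, with degrees $m_j$, identify $S^k$ with $(0,\pi)\times S^{k-1}$. The operator $-\Delta+(k-1)^2/4$ has the eigenfunctions
\begin{equation}\label{harm}
(\sin r)^{-(k-1)/2}u_n(r)Y_j,\qquad\alpha=m_j+(k-2)/2,
\end{equation}
with eigenvalues $N^2$. Since $k\le d$, Lemma \ref{ultra} applies throughout \eqref{range}, and Corollary \ref{order} gives the basis on $S^k$.

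The Dirichlet eigenfunctions of $B$ are $r^{-(d-2)/2}J_\nu(\zeta_nr)Y_j$, where $(Y_j)$ is the basis on $S^{d-1}$ and $\nu=m_j+(d-2)/2$. Lemma \ref{bessel} and Corollary \ref{order} order them, independently of $p$, so that the $P_n$ are uniformly bounded on $L^p(B)$. Convergence follows because the eigenfunctions span a dense subspace of $L^p(B)$, for instance by \cite{FHR}. The case $X=D(A^\alpha)$ is Parseval's identity. Finally, $A$ is an isomorphism from $W^{2,p}\cap W_0^{1,p}$ onto $L^p$ that commutes with $P_n$.
\end{proof}

Some separation of the cut-offs is essential. It was tentatively conjectured in \cite{AB-disc} that on the disc the rectangular sums, over angular frequencies $|m|\le M_k$ and radial indices $n\le N_k$, are $p$-convergent for $4/3<p<4$ and suitable $M_k,N_k\to\infty$. This is false for every $p\ne2$, by a transplantation argument (cf.\ \cite{KST}). Dilate the disc to radius $\pi N_k$. On each fixed angular mode the sum is eventually the spectral projection of the Dirichlet Laplacian for an interval $[0,1+o(1)]$. By strong resolvent convergence the sums tend strongly in $L^2(\R^2)$ to the disc multiplier, which is unbounded on $L^p$ \cite{CLF}.

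\subsection{Sharpness of the range}

Two facts will be used here and in the next section. First, if $(P_n)$ is $p$-convergent then $P_n\to I$ strongly in $L^2$, because $\|u-P_nu\|_{L^2}^2=\<u-P_nu,u\>$ for bounded $u$. Moreover, by uniform boundedness, duality and interpolation, the $P_n$ are uniformly bounded on $L^r$ for all $r$ between $p$ and $p'$. [For the Stokes operator we take $1<p<\infty$, and compose with the Helmholtz projection, which is bounded on $L^p$.]

Second, by Siegel's theorem \cite[\S15.28]{Watson}, $J_\nu$ and $J_{\nu+m}$ have no common positive zero when $\nu\in\frac12\N_0$ and $m\ge1$ is an integer. So each Dirichlet eigenspace of $B$ consists of one radial function multiplied by the spherical harmonics of one degree.

\begin{theorem}\label{sharp}
If $p$ does not satisfy \eqref{range}, then there is no $p$-convergent sequence on $B$, either for the Dirichlet Laplacian {\rm(}$1\le p<\infty${\rm)} or for the Stokes operator {\rm(}$1<p<\infty${\rm)}.
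\end{theorem}

In particular, the weights cannot be removed from the approximation in $L^4_\sigma$ that is used in \cite{FHR} for the three-dimensional Brinkman--Forchheimer equations.

\begin{proof}
Suppose that there is such a sequence. By the remarks above we may assume that it is uniformly bounded on $L^p$ with $p=2d/(d-1)$. Put $\nu=(d-2)/2$.

For the Laplacian let $U(y)=|y|^{-\nu}J_\nu(|y|)$, and let $\zeta_k$ be the zeros of $J_\nu$. For the Stokes operator let $U(y)=|y|^{-\nu-1}J_{\nu+1}(|y|)Ky$, with $K$ any skew-symmetric matrix, and let $\zeta_k$ be the zeros of $J_{\nu+1}$. In either case $u_k(x)=U(\zeta_kx)$ is an eigenfunction with eigenvalue $\zeta_k^2$, and we claim that there are no others. For the Laplacian this is Siegel's theorem.

In the Stokes case, suppose that $-\Delta u+\nabla\pi=\zeta_k^2u$, with $\nabla\cdot u=0$ and $u|_{\partial B}=0$. Then $\pi$ is harmonic, and $f=x\cdot u$ satisfies $(\Delta+\zeta_k^2)f=x\cdot\nabla\pi$, with $f=\partial_rf=0$ on $\partial B$. The coefficient in $f$ of a spherical harmonic of degree $m\ge1$ therefore has the form $\alpha r^{-\nu}J_{\nu+m}(\zeta_kr)+\beta r^m$. The boundary conditions force $\alpha J_{\nu+m+1}(\zeta_k)=0$, so $\alpha=0$ by Siegel's theorem, and then $\beta=0$. Hence $\pi$ is constant, and the components of $u$ are Dirichlet eigenfunctions. By Siegel's theorem again, $u$ has the stated form for some matrix $K$, and $\nabla\cdot u=0$ on $\partial B$ makes $K$ skew-symmetric.

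Let $k=k(n)$ be the largest index such that $P_n$ does not vanish on the eigenspace of $\zeta_k^2$. Since $P_n\to I$ strongly, $k(n)\to\infty$. For a suitable $K$ of norm one (in the Stokes case) we have $P_n(u_k-u_{k+1})=u_k$. The large-argument asymptotics of Bessel functions give
$$
\|u_k\|_{L^p}\gtrsim k^{-(d-1)/2}(\log k)^{1/p}.
$$
On the other hand $|\nabla U(y)|\lesssim|y|^{-(d-1)/2}$ and $\zeta_{k+1}-\zeta_k\lesssim1$, so
$$
|u_k(x)-u_{k+1}(x)|\lesssim|x|\,(k|x|)^{-(d-1)/2},\qquad\|u_k-u_{k+1}\|_{L^p}\lesssim k^{-(d-1)/2}.
$$
Thus $\|P_n\|_{L^p\to L^p}\gtrsim(\log k(n))^{1/p}\to\infty$, a contradiction.
\end{proof}

\subsection{Annuli}

Removing the centre of the disc restores the full range of exponents.

\begin{theorem}\label{annulus}
On $\Omega=\{x\in\R^2:r_0<|x|<r_1\}$, $r_0>0$, there is a sequence of truncations for the Dirichlet Laplacian that satisfies \eqref{conv} with $X=D(A^\alpha)$, $L^p$ or $W^{2,p}\cap W_0^{1,p}$, for all $\alpha\in\R$ and $1<p<\infty$.
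\end{theorem}

\begin{proof}
Let $(Y_j)$ be the trigonometric system. Then $\tilde S_{j,n}=r^{1/2}S_{j,n}r^{-1/2}$ projects onto the first $n$ Dirichlet eigenfunctions of $-\partial_r^2+V_j$ on $(r_0,r_1)$, with $V_j$ smooth. Let $S_n^0$ be the corresponding projection for $-\partial_r^2$. These are partial sums of sine series, so they are $\ell^2$-bounded for $1<p<\infty$.

Fix $j$. By Haar's equiconvergence theorem, the kernel of $\tilde S_{j,n}-S_n^0$ is bounded uniformly in $n$ \cite[Chapter 1]{LS}. The norm of this operator on $L^2$ tends to zero, since $V_j$ is bounded and the spectral gaps of $-\partial_r^2$ tend to infinity. By interpolation its norm on $L^p$ tends to zero, locally uniformly in $p\in(1,\infty)$.

For each $m$ we can therefore take $R$ so large that the lacunary truncation $P_m=\sum_{j\le m}S_{j,n_j}D_j$ satisfies
$$
n_j\ge m\quad\mbox{and}\quad\|\tilde S_{j,n_j}-S^0_{n_j}\|_{L^p\to L^p}\le1/m\qquad\mbox{for }j\le m,\quad1+1/m\le p\le m+1.
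$$
For fixed $p$, the $\ell^2$-bound of $\{S_{j,n_j}:j\le m\}$ is then bounded in $m$. Proposition \ref{glue} bounds the $P_m$ uniformly, and we conclude as in Theorem \ref{ball}.
\end{proof}

\section{Failure of all truncations on spheroids}\label{sec-spheroid}

For $c>0$ and $d\ge2$ write $x=(x_1,x')\in\R\times\R^{d-1}$, and let
$$
\Omega_c=\Big\{x:\ \frac{x_1^2}{1+c^2}+|x'|^2<1\Big\},
$$
whose foci are $\pm ce_1$. This section is devoted to the following result.

\begin{theorem}\label{spheroid}
For all but countably many $c>0$, the Dirichlet Laplacian on $\Omega_c$ has no $p$-convergent sequence of truncations for any $p\in[1,\infty)$ with $p\ne2$.
\end{theorem}

We will magnify $\Omega_c$ about a focus, at a scale where $P_n$ retains half the energy of a bump function. The limit turns out to be a non-trivial idempotent radial Fourier multiplier, and no such multiplier is bounded on $L^p$. Rescaling of this kind is familiar from transplantation \cite{KST}; the difficulty here is that we know nothing about the sets $E_n$.

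We call a function \emph{axisymmetric} if it depends only on $x_1$ and $|x'|$, and \emph{symmetric} if it is also even in $x_1$.

\subsection{Eigenfunctions of the spheroid}

\begin{lemma}\label{simple}
For all but countably many $c$, every Dirichlet eigenvalue of $\Omega_c$ that has an axisymmetric eigenfunction is simple.
\end{lemma}

\begin{proof}
For $d=2$, Hillairet \& Judge \cite{HJ} prove that the whole Dirichlet spectrum is simple outside a countable set of eccentricities.

For $d\ge3$ we perturb from the ball, as they do. The operator is unitarily equivalent to $-t\partial_1^2-\Delta_{x'}$ on $B$, with $t=1/(1+c^2)$. On the axisymmetric functions, and on their orthogonal complement, its eigenvalues form branches analytic in $t>0$ \cite[Theorem VII.3.9]{Kato}. It suffices to show that an axisymmetric branch has a different derivative at $t=1$ from every other branch that meets it there.

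These derivatives are the eigenvalues of the quadratic form
$$
\int_B|\partial_1w|^2=\frac12\int_{\partial B}x_1^2|\partial_rw|^2
$$
on an eigenspace of the ball; the equality is Rellich's identity. By Siegel's theorem this is a positive multiple of the form $\int x_1^2|Y|^2$ on the spherical harmonics of one degree. Degree zero is trivial. For higher degrees the form is diagonal in the basis \eqref{harm}, with $k=d-1$, $x_1=\cos r$ and $N>1$ fixed. By \eqref{rec} its entries are
$$
c_n^2+c_{n+1}^2=\frac12-\frac{\alpha^2-1/4}{2(N^2-1)}.
$$
They decrease strictly with $\alpha\ge0$, and only the axisymmetric harmonic has the smallest value $\alpha=(d-3)/2$.
\end{proof}

The next lemma concerns the classical operator behind separation of variables in spheroidal coordinates,
$$
\G=\sum_{j=2}^d(Z_j^2-c^2\partial_j^2),\qquad Z_j=x_1\partial_j-x_j\partial_1.
$$

\begin{lemma}\label{commute}
The operator $\G$ maps each Dirichlet eigenspace of $\Omega_c$ into itself.
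\end{lemma}

\begin{proof}
Since $\G$ commutes with $\Delta$, only the boundary condition needs checking. Let $\varrho=x_1^2/(1+c^2)+|x'|^2-1$. Direct calculation shows that, where $\varrho=0$,
$$
\G\varrho=-c^2|x'|^2\Delta\varrho,\qquad\sum_{j\ge2}\big[(Z_j\varrho)Z_j-c^2(\partial_j\varrho)\partial_j\big]=-c^2|x'|^2\nabla\varrho\cdot\nabla.
$$
An eigenfunction can be written $w=\varrho g$ with $g$ smooth up to the boundary. Hence $\G w=-c^2|x'|^2\Delta w=0$ on $\partial\Omega_c$.
\end{proof}

\subsection{Idempotent radial multipliers}

We need the disc multiplier theorem for arbitrary measurable radial sets. The first half of the proof is Fefferman's argument \cite{CLF}; for related results on idempotent multipliers see Lebedev \& Olevskii \cite{LO}.

We use Besicovitch's construction in the following form \cite[Chapter X, \S1]{Stein}. For each $\eps>0$ there are finitely many rectangles $R_j$, with long sides of length $1$ in unit directions $\omega_j$, such that $\sum|R_j|=1$, $|\bigcup R_j|<\eps$, and the translates $R_j+2\omega_j$ are disjoint.

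\begin{lemma}\label{radial}
Let $F\subset(0,\infty)$ be measurable. If $m(\xi)=1_F(|\xi|)$ is a Fourier multiplier on $L^p(\R^2)$ for some $2<p<\infty$, then $F$ or its complement is null.
\end{lemma}

\begin{proof}
Call $\mu\in L^\infty(\R)$ a \emph{tangent} if it is the weak-$*$ limit of functions $1_F(\rho_n+\delta_n\cdot)$, where $\delta_n\to0^+$ and the $\rho_n$ lie in a compact subset of $(0,\infty)$. We first show that every tangent is constant.

For a unit vector $\omega$, the functions $(|\rho_n\omega+\delta_n\xi|-\rho_n)/\delta_n$ converge to $\omega\cdot\xi$ in $C^1_{\rm loc}$. Hence $m(\rho_n\omega+\delta_n\xi)\to\mu(\omega\cdot\xi)$ weak-$*$. As $\omega$ varies, the corresponding operators are all conjugate to $m(\delta_nD)$ by modulations. The Marcinkiewicz--Zygmund theorem therefore gives, in the limit,
\begin{equation}\label{meyer}
\sum_j|\<\mu(\omega_j\cdot D)f_j,g_j\>|\le C\|(f_j)\|_{L^{p'}(\ell^2)}\|(g_j)\|_{L^p(\ell^2)}
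\end{equation}
for any unit vectors $\omega_j$.

If $\mu$ is not constant, then the support of its inverse Fourier transform contains a non-zero point. Since \eqref{meyer} is unaffected by dilating or reflecting $\mu$, we may take this point to be $2$. Then $\<\mu(D)\phi,\psi\>=1$ for some $\phi\in C_c^\infty(0,1)$ and $\psi\in C_c^\infty(2,3)$. Let $f_j$ be supported in $R_j$, with profile $\phi$ along $\omega_j$ and constant across it, and define $g_j$ on $R_j+2\omega_j$ from $\psi$ in the same way. The left-hand side of \eqref{meyer} is $\sum|R_j|=1$. By H\"older's inequality the right-hand side is $O(\eps^{1/p'-1/2})$, which is impossible for small $\eps$.

Now suppose that neither $F$ nor its complement is null, and fix a non-zero $\phi\ge0$ in $C_c^\infty(\R)$. For large $n$ we can choose $\rho_n$, between a density point of $F$ and one of its complement, so that
$$
\mu_n(\tau)=1_F(\rho_n+\tau/n)-\tfrac12\qquad\mbox{satisfies}\qquad\int\mu_n\phi=0.
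$$
As tangents are constant, $\mu_n\to0$ weak-$*$. So $k_n(t)=\int\mu_n(\tau)\phi(\tau)\e^{\ri t\tau}\d\tau$ tends to zero locally uniformly.

Letting $\delta\to0$ in $m(\xi_1,\delta\xi_2)$ shows that $1_F(|\cdot|)$ is a multiplier on $L^{p'}(\R)$, so $\|k_n\|_{L^{p'}}$ is bounded. Also $\|k_n\|_{L^2}$ is a positive constant, since $|\mu_n|=\frac12$. As $p'<2$, there are $t_n$ with $|k_n(t_n)|\gtrsim1$, and necessarily $|t_n|\to\infty$. Averaging the integral over translations by up to one period gives
$$
k_n(t_n)=\int\phi(\tau)\e^{\ri t_n\tau}\Big[\frac1{2\pi}\int_0^{2\pi}\mu_n(\tau+\sigma/t_n)\e^{\ri\sigma}\d\sigma\Big]\d\tau+O(1/|t_n|).
$$
The bracket is therefore bounded away from zero at some $\tau_n\in\operatorname{supp}\phi$. A subsequence of $\frac12+\mu_n(\tau_n+\cdot/|t_n|)$ then converges to a non-constant tangent, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{spheroid}}

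Take $c$ as in Lemma \ref{simple}, write $\Omega=\Omega_c$, and suppose that the conclusion fails. Then there are truncations $P_n$ that converge strongly to $I$ in $L^2$ and are uniformly bounded on $L^p$ and $L^{p'}$ for some $2<p<\infty$.

By Lemmas \ref{simple} and \ref{commute}, each symmetric eigenfunction $w$ is an eigenfunction of $\G$, and $P_nw\in\{0,w\}$. So $P_n$ preserves symmetric functions, and integration by parts gives
\begin{equation}\label{PG}
\Delta P_nu=P_n\Delta u,\qquad\G P_nu=P_n\G u\qquad\mbox{for symmetric }u\in C_c^\infty(\Omega).
\end{equation}

\smallskip\noindent\textit{Step 1: choice of scale.}
Let $X^r$ be the space of axisymmetric functions in $L^r(\R^d)$, and $\mathcal D$ the space of those in $C_c^\infty(\R^d)$. Define $E_h$, from $X^2$ to the symmetric functions in $L^2(\Omega)$, by
$$
E_hf(x)=2^{-1/2}h^{-d/2}f\Big(\frac{|x_1|-c}h,\frac{x'}h\Big).
$$
Its adjoint is an isometry, which rescales the half $\{x_1>0\}$ of $\Omega$ and extends by zero.

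Fix $f_0\in\mathcal D$ with $\|f_0\|_{L^2}=1$. The quantity $\|P_nE_hf_0\|_{L^2}^2$ is continuous in $h$. It tends to $0$ as $h\to0$, since $P_n$ has finite rank, and it tends to $1$ as $n\to\infty$ for each small $h$. Hence for large $n$ it equals $\frac12$ at some $h=h_n$, with $h_n\to0$. The operators
$$
T_n=E_{h_n}^*P_nE_{h_n}
$$
are orthogonal projections on $X^2$. They are uniformly bounded on $X^p$ and $X^{p'}$, and $\|T_nf_0\|_{L^2}^2=\frac12$.

From now on $h=h_n$, and we use the variable $y=(x-ce_1)/h$. Let $Z_j=y_1\partial_j-y_j\partial_1$, and let $\tilde Z_j=Z_j+(2c/h)\partial_j$ be the corresponding rotation about the other focus $\tilde y=-(2c/h)e_1$. Then $(h/c)\G$ becomes
$$
\G_n=\frac h{2c}\sum_{j\ge2}(Z_j\tilde Z_j+\tilde Z_jZ_j)=\G_\infty+\frac hc\sum_{j\ge2}Z_j^2,\qquad\G_\infty=\sum_{j\ge2}(Z_j\partial_j+\partial_jZ_j).
$$

\smallskip\noindent\textit{Step 2: $(T_nf)$ is precompact in $L^2$ for each $f\in\mathcal D$.}
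Let $v_n(y)=2^{1/2}h^{d/2}(P_nE_hf)(x)$ on $\Omega^n=(\Omega-ce_1)/h$, extended by zero. Then $T_nf$ is the part of $v_n$ in $\{y_1>-c/h\}$. By \eqref{PG} and the $L^{p'}$ bound,
$$
\|v_n\|_{H^1(\R^d)}+\|v_n\|_{L^{p'}(\R^d)}+\|\G_nv_n\|_{L^2(\Omega^n)}\le C.
$$
If precompactness fails then, by Rellich's theorem, along a subsequence $T_nf$ has $L^2$ norm bounded below on $\{|y|>R_n\}$, where $R_n\to\infty$. On unit cubes $Q$ we have Ehrling's inequality
$$
\|v\|_{L^2(Q)}^2\le\delta\|v\|_{H^1(Q)}^2+C_\delta\|v\|_{L^{p'}(Q)}^2.
$$
Sum this over the lattice cubes meeting $\{|y|>R_n,\ y_1>-c/h\}$, with $\delta$ small. Since $p'<2$, one of these cubes has $\|v_n\|_{L^{p'}(Q)}\gtrsim1$. Its centre $z_n$ satisfies $|z_n|\to\infty$ and $|z_n-\tilde y|\ge c/h-1$.

Passing to a subsequence, $v_n(z_n+\cdot)$ converges weakly in $H^1$ to some $v\ne0$. We may also assume that $\Omega^n-z_n$ converges locally to a set $O$, which is $\R^d$ or a half-space and outside which $v=0$, and that
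$$
\frac{z_n}{|z_n|}\to\omega,\qquad\frac{z_n-\tilde y}{|z_n-\tilde y|}\to\tilde\omega.
$$
Divide $\G_nv_n$ by $(h/c)|z_n||z_n-\tilde y|$, which tends to infinity, and translate by $z_n$. In the limit,
\begin{equation}\label{limit}
\sum_{j\ge2}(\omega_1\partial_j-\omega_j\partial_1)(\tilde\omega_1\partial_j-\tilde\omega_j\partial_1)v=0\qquad\mbox{in }O.
\end{equation}

If $d=2$, the operator is a product of two directional derivatives. Every line that meets $O$ does so in a line or a half-line, so a function in $L^2(O)$ with a vanishing directional derivative is zero. Applying this twice gives $v=0$.

If $d\ge3$, then $|z_n'|$ is bounded, since otherwise axisymmetry would make $\|v_n\|_{L^{p'}}$ unbounded. So $\omega$ and $\tilde\omega$ are parallel to $e_1$, the set $O$ is $\R^d$ or of the form $\{y_1<t\}$, and \eqref{limit} reads $\Delta_{y'}v=0$. Almost every slice of $v$ is then a square-integrable harmonic function on $\R^{d-1}$, so again $v=0$.

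This contradiction proves precompactness. A subsequence of $(T_n)$ therefore converges \emph{strongly} on $X^2$. The limit $T$ is an orthogonal projection, it is bounded on $X^p$, and
\begin{equation}\label{half}
\|Tf_0\|_{L^2}^2=\tfrac12.
\end{equation}

\smallskip\noindent\textit{Step 3: diagonalising $T$.}
Passing to the limit in \eqref{PG} gives
\begin{equation}\label{TG}
\<T\Delta f,g\>=\<Tf,\Delta g\>,\qquad\<T\G_\infty f,g\>=\<Tf,\G_\infty g\>
\end{equation}
for $f,g\in\mathcal D$, and hence for axisymmetric Schwartz functions. In frequency space write $\xi_1=\rho\cos\theta$, $|\xi'|=\rho\sin\theta$ and $s=\log\tan(\theta/2)$. For a suitable constant $c_d$,
$$
(\mathcal Uf)(\rho,s)=c_d(\rho\sin\theta)^{(d-1)/2}\hat f(\xi)
$$
is unitary from $X^2$ onto $L^2((0,\infty)\times\R,\d\rho\,\d s)$. On $\hat f$ the operator $\G_\infty$ acts as $2\ri\rho(\sin\theta\,\partial_\theta+\frac{d-1}2\cos\theta)$. So $\mathcal U$ carries $\Delta$ to $-\rho^2$, and $\G_\infty$ to $2\ri\rho\,\partial_s$.

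The unitary groups generated by these two operators preserve $\mathcal U^{-1}C_c^\infty$, which is a dense space of Schwartz functions. By \eqref{TG}, $T$ commutes with both groups. After a Fourier transform in $s$, with dual variable $\beta$, the groups become multiplication by $\e^{-\ri t\rho^2}$ and $\e^{-2\ri t\rho\beta}$. These functions separate points, so they generate the maximal abelian algebra $L^\infty$. Thus $T$ is multiplication by a function $m(\rho,\beta)$, with values in $\{0,1\}$.

\smallskip\noindent\textit{Step 4: $m$ does not depend on $\beta$.}
Fix a real $\chi\in C_c^\infty(-1,1)$ with $\|\chi\|_{L^2}=1$. For $\rho_0>0$, small $\delta>0$ and $t\ge0$, define $g_t$ by
$$
\mathcal Ug_t=\delta^{-1/2}\chi\Big(\frac{\rho-\rho_0}\delta\Big)\chi(s-\log\delta+t).
$$
The constants below are independent of $\delta$ and $t$. Put $\gamma=1/p'-1/2>0$.

The function $\hat g_0$ is supported in a ball of radius $C\delta$, and its derivatives of order $k$ are $O(\delta^{-d/2-k})$. Hence $\|g_0\|_{L^{p'}}\lesssim\delta^{-d\gamma}$. The support of $\hat g_t$ has measure $O(\delta^d\e^{-(d-1)t})$, so the Hausdorff--Young and H\"older inequalities give $\|g_t\|_{L^p}\lesssim\delta^{d\gamma}\e^{-(d-1)\gamma t}$. Therefore
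$$
\Big|\iint m(\rho,\beta)\,\delta^{-1}\chi\Big(\frac{\rho-\rho_0}\delta\Big)^2|\hat\chi(\beta)|^2\e^{\ri t\beta}\,\d\rho\,\d\beta\Big|=|\<Tg_t,g_0\>|\lesssim\e^{-(d-1)\gamma t}.
$$
Let $\rho_0$ be a Lebesgue point of the $L^1(\R)$-valued map $\rho\mapsto m(\rho,\cdot)|\hat\chi|^2$, and let $\delta\to0$. Since $m(\rho_0,\cdot)|\hat\chi|^2$ is real, its Fourier transform decays exponentially in both directions. It therefore agrees almost everywhere with a real-analytic function $g$. Now $g\,(g-|\hat\chi|^2)=0$ and $|\hat\chi|^2$ is real-analytic, so $g=0$ or $g=|\hat\chi|^2$. It follows that
$$
T=1_F(|D|)\qquad\mbox{on }X^2
$$
for some measurable $F\subset(0,\infty)$.

\smallskip\noindent\textit{Step 5: passage to the plane.}
For $f\in C_c^\infty(\R^2)$ and large $R$ set
$$
f^R(y)=(|S^{d-2}|\,|y'|^{d-2})^{-1/2}f(y_1,|y'|-R).
$$
This map preserves $L^2$ inner products. As $R\to\infty$ we have $\|f^R\|_{L^p}\|g^R\|_{L^{p'}}\to\|f\|_{L^p}\|g\|_{L^{p'}}$, and $\|\Delta f^R-(\Delta f)^R\|_{L^2}\lesssim R^{-2}\|f\|_{L^2}$. By finite propagation speed and Duhamel's formula,
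$$
\cos(t|D|)f^R-(\cos(t|D|)f)^R\to0\qquad\mbox{in $L^2$, for each }t.
$$
L\'evy's continuity theorem and polarisation now give $\<\mu(|D|)f^R,g^R\>\to\<\mu(|D|)f,g\>$ for every bounded continuous $\mu$ on $(0,\infty)$, since the limiting spectral measures have no atom at $0$.

Apply this to $\mu_\delta(\rho)=\delta^{-1}\int_1^{1+\delta}1_F(t\rho)\,\d t$. On $X^p$ the operator $\mu_\delta(|D|)$ is an average of dilates of $T$, so its norm on $L^p(\R^2)$ is at most $\|T\|_{X^p\to X^p}$. Letting $\delta\to0$ shows that $1_F(|\xi|)$ is a multiplier on $L^p(\R^2)$. By Lemma \ref{radial}, $T=0$ or $T=I$, which contradicts \eqref{half}.\qed

\section{Conclusion}

The weighted sums $\Pi_\theta$ converge on every smooth bounded domain for every $1<p<\infty$. Without weights, the set of usable exponents depends on the domain. In the plane it is all of $(1,\infty)$ for an annulus, $(4/3,4)$ for a disc, and $\{2\}$ for all but countably many ellipses, however close to the disc.

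We have not classified all domains. In particular, we do not know whether discs and annuli are the only smooth planar domains that have a $p$-convergent sequence for some $p\ne2$; the proof of Theorem \ref{spheroid} relies on the commuting operator $\G$, which a general domain lacks. Nor do we know whether the countable exceptional set in that theorem is needed, or whether Theorem \ref{ball} holds for the Stokes operator.

\begin{thebibliography}{99}

\bibitem{AB-disc}
{\sc Acosta Babb, R.~L.}
Remarks on the $L^p$ convergence of Bessel--Fourier series on the disc.
{\em C. R. Math. Acad. Sci. Paris 361} (2023), 1075--1080.

\bibitem{AB-tri}
{\sc Acosta Babb, R.~L.}
The $L^p$ convergence of Fourier series on triangular domains.
arXiv:2202.07641.

\bibitem{ABR}
{\sc Acosta Babb, R.~L., and Robinson, J.~C.}
$L^p$ continuity of eigenprojections for 2-d Dirichlet Laplacians under perturbations of the domain.
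arXiv:2401.10066.

\bibitem{BC}
{\sc Balodis, P., and C\'ordoba, A.}
The convergence of multidimensional Fourier--Bessel series.
{\em J. Anal. Math. 77} (1999), 269--286.

\bibitem{Cordoba}
{\sc C\'ordoba, A.}
The disc multiplier.
{\em Duke Math. J. 58} (1989), 21--29.

\bibitem{DOS}
{\sc Duong, X.~T., Ouhabaz, E.~M., and Sikora, A.}
Plancherel-type estimates and sharp spectral multipliers.
{\em J. Funct. Anal. 196} (2002), 443--485.

\bibitem{CLF}
{\sc Fefferman, C.~L.}
The multiplier problem for the ball.
{\em Ann. of Math. (2) 94} (1971), 330--336.

\bibitem{FHR}
{\sc Fefferman, C.~L., Hajduk, K.~W., and Robinson, J.~C.}
Simultaneous approximation in Lebesgue and Sobolev norms via eigenspaces.
{\em Proc. Lond. Math. Soc. (3) 125} (2022), 759--777.

\bibitem{HJ}
{\sc Hillairet, L., and Judge, C.~M.}
Generic simplicity of ellipses.
arXiv:2403.07377.

\bibitem{Kato}
{\sc Kato, T.}
{\em Perturbation theory for linear operators}, second ed.
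Springer, Berlin, 1976.

\bibitem{KST}
{\sc Kenig, C.~E., Stanton, R.~J., and Tomas, P.~A.}
Divergence of eigenfunction expansions.
{\em J. Funct. Anal. 46} (1982), 28--44.

\bibitem{LO}
{\sc Lebedev, V., and Olevskii, A.}
Idempotents of Fourier multiplier algebra.
{\em Geom. Funct. Anal. 4} (1994), 539--544.

\bibitem{LS}
{\sc Levitan, B.~M., and Sargsjan, I.~S.}
{\em Introduction to spectral theory}.
American Mathematical Society, Providence, RI, 1975.

\bibitem{Mock}
{\sc Mockenhaupt, G.}
On radial weights for the spherical summation operator.
{\em J. Funct. Anal. 91} (1990), 174--181.

\bibitem{Olver}
{\sc Olver, F.~W.~J.}
{\em Asymptotics and special functions}.
Academic Press, New York, 1974.

\bibitem{DLMF}
{\sc Olver, F.~W.~J., Lozier, D.~W., Boisvert, R.~F., and Clark, C.~W.}, Eds.
{\em NIST handbook of mathematical functions}.
Cambridge University Press, Cambridge, 2010.

\bibitem{Pollard}
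{\sc Pollard, H.}
The mean convergence of orthogonal series. II.
{\em Trans. Amer. Math. Soc. 63} (1948), 355--367.

\bibitem{Stein}
{\sc Stein, E.~M.}
{\em Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}.
Princeton University Press, Princeton, NJ, 1993.

\bibitem{Szego}
{\sc Szeg\H o, G.}
{\em Orthogonal polynomials}, fourth ed.
American Mathematical Society, Providence, RI, 1975.

\bibitem{Watson}
{\sc Watson, G.~N.}
{\em A treatise on the theory of Bessel functions}, second ed.
Cambridge University Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
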